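\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{Sharp Asymptotics of the Rate per Unit-Energy of\\ Gaussian Random Many-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian channel of blocklength $n$ is shared by $\ell_n$ users, of which $k_n$ are active on average, and all messages must be decoded correctly. Ravi and Koch proved that the largest rate per unit-energy tends to the single-user capacity per unit-energy if $k_n\log\ell_n=o(n)$, and to zero if $k_n\log\ell_n=\omega(n)$. We determine how fast both limits are approached, including the constants. For example, if $\ell_n$ is polynomial in $k_n\to\infty$, then the relative gap to capacity in the first regime is asymptotic to $(4k_n\ln k_n/n)^{1/3}$. If $\mu n$ users are always active, then the rate in nats per $N_0$ is asymptotic to $\ln\ln n/(4\mu\ln n)$. These results follow from one formula for the minimum energy, which holds for every growth of the population and the payload and is accurate relative to the excess over the Shannon limit. We also find the second-order term when $k_n$ is bounded.
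\end{abstract}

\section{Introduction}
In the many-access channel (MnAC) of Chen \emph{et al.}~\cite{CCG}, the number of users $\ell_n$ grows with the blocklength $n$, and each user is active with probability $\alpha_n$. The message-length capacity under a fixed power constraint was found in~\cite{CCG}. The energy-per-bit under a per-user error criterion was studied by Polyanskiy~\cite{Pol} and Zadik \emph{et al.}~\cite{ZPT}. For a fixed number of users at fixed power, the strong converse is proved in~\cite{FT}, and second-order results are given in~\cite{YKE,Tan1,Tan2}.

Ravi and Koch studied the capacity per unit-energy $\dot C$ under the joint error probability, first for users that are always active~\cite{RK19} and then for random activity~\cite{RK20}. Let $k_n=\alpha_n\ell_n$. By~\cite[Theorem~1]{RK20}, $\dot C$ equals the single-user value $(\log e)/N_0$ if $k_n\log\ell_n=o(n)$, and $\dot C=0$ if $k_n\log\ell_n=\omega(n)$. The journal version~\cite{RK22}, which is the closest earlier work, adds that $\dot C$ lies strictly between these values when $k_n\log\ell_n=\Theta(n)$. These theorems concern the limit. They do not give the loss at blocklength $n$ in the first regime, or the rate that remains possible in the second.

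In this paper, we determine both quantities to leading order. To this end, we show that the minimum energy is governed by the larger of two requirements. One is the energy that the users would need without interference, and the other is the energy imposed by the sum-rate bound. A first-order version of this statement would say nothing about the gap to capacity, so we prove it for the \emph{excess} of the energy over the Shannon limit. At low signal-to-noise ratio, the two excesses are many-user counterparts of the square-root term of Polyanskiy \emph{et al.}~\cite{PPV} and of Verd\'u's wideband penalty~\cite{Verdu}. When $k_n\to\infty$, the cost is their maximum and not their sum.

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:main} contains the main results, which concern $k_n\to\infty$. Section~\ref{sec:bounded} treats bounded $k_n$. Four lemmas are proved in the appendices.

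\section{Problem Formulation and Preliminaries}\label{sec:model}
\subsection{Model and Definitions}
The model is that of~\cite{RK20}. We measure energy in units of $N_0$ and information in nats, so the single-user capacity per unit-energy is $1$. Multiplication by $(\log e)/N_0$ restores the units of~\cite{RK20}. We usually omit the subscript $n$.

The messages $W_1,\ldots,W_\ell$ are independent with law $p(0)=1-\alpha$ and $p(m)=\alpha/M$ for $m=1,\ldots,M$, where $0<\alpha\le1$ and $M\ge2$. Message $0$ means that the user is inactive. For a message vector $w$, we write $p(w)=\prod_ip(w_i)$ and denote its number of nonzero entries by $|w|$. The number of active users $K=|W|$ has mean $k=\alpha\ell$. The receiver observes
\[
Y=X(W)+Z,\qquad X(w)=\sum_{i=1}^{\ell}x_i(w_i),
\]
where $Z\sim\cN(0,I_n/2)$ is independent of $W$. We write $X_i=x_i(W_i)$ and denote the density of $Z$ by $\varphi$.

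\begin{definition}
An $(n,M,E,\epsilon)$ code consists of codewords $x_i(m)\in\mathbb R^n$ with $x_i(0)=0$ and $\|x_i(m)\|^2\le E$, and a decoder $\hat W(Y)$ with $P_e\triangleq\Pr\{\hat W\ne W\}\le\epsilon$. The minimum energy $E^*_n(M,\epsilon)$ is the infimum of all $E$ for which such a code exists. The largest rate per unit-energy is
\[
\dot R_n^*(\epsilon)\triangleq\sup_{M\ge2}\frac{\ln M}{E_n^*(M,\epsilon)} .
\]
\end{definition}
The capacity per unit-energy of~\cite{RK20} is $\dot C=\inf_{\epsilon>0}\liminf_n\dot R^*_n(\epsilon)$.

\subsection{Order Notation}
The symbols $O,o,\Omega,\omega,\Theta$ have their usual meaning as $n\to\infty$, and $O_P,o_P$ are the versions in probability. We write $a_n\sim b_n$ if $a_n/b_n\to1$. The letters $c,c'$ denote positive constants, and inequalities are claimed for all large $n$. It suffices to prove each asymptotic statement along some subsequence of an arbitrary subsequence. We use this to split into cases, for instance by assuming that a sequence is either bounded or tends to infinity.

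\subsection{Two Energy Requirements}
Let
\[
h\triangleq\ln(M/\alpha),\qquad b\triangleq\ln k,\qquad \bar k\triangleq\max\{1,\ell-k\},\qquad g\triangleq\ln(\bar kM).
\]
The quantity $h$ is the information in a nonzero message. It is the Shannon limit on the energy of an active user. For $k\ge1$, the \emph{interference-free requirement} is $E_1\triangleq\max\{E_{\rm A},E_{\rm B}\}$, where
\[
E_{\rm A}\triangleq(\sqrt b+\sqrt g)^2,\qquad E_{\rm B}\triangleq2(1-1/M)\ln\bigl(k\min\{k,M\}\bigr).
\]
Let $\imath(W)=-\ln p(W)$, $H=\Ex\,\imath(W)$, and $H_\epsilon=\min\{x:\Pr\{\imath(W)>x\}\le\epsilon\}$. The \emph{sum-rate requirement} is
\[
E_2(\epsilon)\triangleq\bar E_2\,e^{2(H_\epsilon-H)/n},\qquad \bar E_2\triangleq\frac n{2k}\bigl(e^{2H/n}-1\bigr).
\]
We set $\sE(\epsilon)\triangleq\max\{E_1,E_2(\epsilon)\}$. For a given energy $E$, we also write
\[
P\triangleq2kE/n,\qquad C(s)\triangleq\frac n2\ln(1+2sE/n).
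\]

We have $\imath(W)\ge Kh$. Since $-(1-\alpha)\ln(1-\alpha)$ and $(1-\alpha)\ln^2(1-\alpha)$ are at most $\alpha$, we also have $\Var\imath(W)\le k(h^2+1)$. With Chebyshev's inequality and $h\ge\ln2$, we obtain, uniformly in $M$,
\begin{equation}\label{eq:H}
kh\le H\le k(h+1),\qquad H_\epsilon-H=O\bigl(\sqrt{\Var\imath(W)}\bigr)=O(H/\sqrt k).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $k\to\infty$ and fix $0<\epsilon<1$.
\begin{enumerate}
\item We have $h-\ln2\le g\le h+b$. If $E\ge E_1$, then $E-h\ge\frac12\sqrt{bE}\ge b/2$.
\item We have $\bar E_2-h\ge c\bar E_2\min\{1,H/n\}$. If $\Var\imath(W)=o(n^2)$, and in particular if $H=O(n)$, then $E_2(\epsilon)-h\sim\bar E_2-h$.
\item If $H=\omega(n)$, then $H_\epsilon=\frac n2\ln(2kE_2(\epsilon)/n)+o(n)$ and $h=o(E_2(\epsilon))$.
\item If $E\ge E_2(\epsilon)$ and $P\to\infty$, then $kh\le n\ln P$, and hence $h=o(E)$.
\end{enumerate}
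\end{lemma}
\begin{IEEEproof}
The bounds on $g$ follow from $\bar k\le\ell\le2k\bar k$. They give $\sqrt E-\sqrt h\ge\sqrt b-1$, and Part~1) follows. With $y=2H/n$, we have $\bar E_2-h\ge\bar E_2-H/k=\bar E_2(1-y/(e^y-1))$. Under the variance assumption, \eqref{eq:H} gives $(H_\epsilon-H)/n=o(\min\{1,y\})$. This proves Part~2). Part~3) follows from the definition of $E_2(\epsilon)$ and $H_\epsilon\sim H$. Part~4) is clear if $H=O(n)$ and follows from Part~3) if $H=\omega(n)$.
\end{IEEEproof}

\section{Rate per Unit-Energy}\label{sec:main}
\subsection{Main Results}
The first theorem sharpens both parts of~\cite[Theorem~1]{RK20}. For $2\le M\le\infty$, let
\[
E_0(M)\triangleq\max\bigl\{(\sqrt{\ln k}+\sqrt{\ln\bar k})^2,\ 2(1-1/M)\ln k\bigr\},
\]
and let $H_2$ denote the binary entropy function.

\begin{theorem}\label{thm:rate}
Assume that $k_n\to\infty$, and fix $0<\epsilon'<\epsilon<\epsilon''<1$.
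\begin{enumerate}
\item If $k_n\ln\ell_n=o(n)$, then
\[
1-\dot R_n^*(\epsilon)\sim y_n+\frac{v_n^2}{y_n},
\]
where
\[
u_n=\Bigl(\frac{4k_n\ln k_n}{n}\Bigr)^{1/3},\qquad v_n=\Bigl(\frac{k_n\ln(\ell_n/k_n)}{n}\Bigr)^{1/2},\qquad y_n=\max\{u_n,v_n\}.
\]
\item If $k_n\ln\ell_n=\omega(n)$, then $(1-o(1))\Psi_n(\epsilon')\le\dot R^*_n(\epsilon)\le(1+o(1))\Psi_n(\epsilon'')$, where
\[
\Psi_n(\epsilon)=\sup_{M\ge2}\frac{\ln M}{\max\bigl\{E_0(M),\frac n{2k_n}e^{2H_\epsilon/n}\bigr\}}
\]
and $H_\epsilon$ depends on $M$. Further, let $\sigma_n=2\ell_nH_2(\alpha_n)/n$ and $x_n=\max\{1,\ln(2k_nE_0(\infty)/n)-\sigma_n\}$. If $k_n=o(nx_n)$ and $\sigma_n=o(\sqrt{k_n})$, then
\begin{equation}\label{eq:closed}
\dot R^*_n(\epsilon)\sim x_ne^{-x_n-\sigma_n}.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Subsection~\ref{sec:pf-rate}.\end{IEEEproof}

If $\ln\ell_n=O(\ln k_n)$, then the gap in Part~1) is asymptotic to $u_n$, so the random activity costs nothing to leading order. If $v_n\ge u_n$, then the cost of identifying the users matters and the gap is asymptotic to $2v_n$.

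As an example of Part~2), let $k_n\sim\mu n$. Then $\dot R_n^*(\epsilon)\sim\ln\ln n/(4\mu\ln n)$ if $\alpha_n=1$, and the rate is half as large if $\alpha_n$ is a constant in $(0,1)$. If $\alpha_n=1$ and $k_n=\omega(n\ln\ln n)$, then the supremum is attained at $M=2$, and $\dot R^*_n(\epsilon)\sim(2\ln2)(k_n/n)4^{-k_n/n}$.

Theorem~\ref{thm:rate} is a consequence of the next result, which places no restriction on the growth of $\ell_n$, $k_n$, or $M_n$.

\begin{theorem}\label{thm:energy}
Assume that $k_n\to\infty$, and fix $0<\epsilon'<\epsilon<\epsilon''<1$. For every sequence $M_n\ge2$,
\[
(1-o(1))\bigl(\sE(\epsilon'')-h\bigr)\le E_n^*(M_n,\epsilon)-h\le(1+o(1))\bigl(\sE(\epsilon')-h\bigr).
\]
In particular, if $\Var\imath(W)=o(n^2)$, then $E_n^*(M_n,\epsilon)-h\sim\max\{E_1,\bar E_2\}-h$.
\end{theorem}
\begin{IEEEproof}See Subsection~\ref{sec:pf-energy}.\end{IEEEproof}

The variance condition holds whenever $\alpha_n=1$ or $\sqrt{k_n}\,h=o(n)$. If it fails, then the energy can depend on $\epsilon$ to leading order, and we show only that the bounds match up to an arbitrarily small change of $\epsilon$. The theorem applies also between the two regimes of Theorem~\ref{thm:rate}, where $k_n\ln\ell_n=\Theta(n)$.

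\subsection{Proof of Theorem~\ref{thm:rate}}\label{sec:pf-rate}
Since Theorem~\ref{thm:energy} holds for every sequence $M_n$, its error terms are uniform in $M$.

To prove Part~1), let $\Delta^*=E^*_n(M,\epsilon)-h$. Then
\begin{equation}\label{eq:ratio}
1-\frac{\ln M}{E_n^*(M,\epsilon)}=\frac{\ln(1/\alpha)+\Delta^*}{h+\Delta^*}.
\end{equation}
By Theorem~\ref{thm:energy} and Lemma~\ref{lem:basic}, we have $\Delta^*=\Omega(\sqrt{bh})$, and $\Delta^*=\Omega(h)$ if $H=\Omega(n)$. So \eqref{eq:ratio} can vanish only if
\begin{equation}\label{eq:cond}
\ln(1/\alpha)=o(h),\qquad b=o(h),\qquad y\triangleq kh/n\to0.
\end{equation}
Under \eqref{eq:cond}, we have $E_1-h\sim2\sqrt{bh}$ and $\bar E_2-h=(1+o(1))yh+O(1)$. Hence \eqref{eq:ratio} is asymptotic to
\[
\frac{v_n^2}{y}+\max\Bigl\{\sqrt{u_n^3/y},\ y\Bigr\}.
\]
This function of $y$ decreases for $y\le u_n$ and equals $y+v_n^2/y$ for $y\ge u_n$. Its minimum is therefore $y_n+v_n^2/y_n$, which tends to zero. The choice $M=\lceil\alpha e^{ny_n/k}\rceil$ gives $y\sim y_n$ and satisfies \eqref{eq:cond}, because $k\ln(1/\alpha)/(ny_n)\le v_n$ and $kb/(ny_n)\le u_n^2/4$. Part~1) follows.

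To prove Part~2), note that $E_1\ge b+g\ge\ln\ell$. Thus $k\sE(\epsilon)/n\to\infty$, and Lemma~\ref{lem:basic} gives $\ln M\le h=o(\sE(\epsilon))$. We may therefore drop $h$ in Theorem~\ref{thm:energy}. We may also replace $E_1$ by $E_0(M)$, since $0\le\sqrt{E_1}-\sqrt{E_0(M)}\le\sqrt{2\ln M}$. Finally, we may replace $E_2(\epsilon)$ by $\frac n{2k}e^{2H_\epsilon/n}$. Indeed, their ratio tends to one if $H=\omega(n)$, and both are $O(n/k)=o(E_0(M))$ if $H=O(n)$. This proves the bounds in terms of $\Psi_n$.

For \eqref{eq:closed}, let $x=(2k/n)\ln M$ and $A=2kE_0(\infty)/n$. Since $2H/n=x+\sigma_n$, \eqref{eq:H} gives $2H_\epsilon/n=x'+\sigma_n+o(1)$ with $x'=x(1+O(k^{-1/2}))$. If $M\to\infty$, the ratio in $\Psi_n$ is thus asymptotic to $x'/\max\{A,e^{x'+\sigma_n}\}$. This expression is largest at $x'=x_n$, where it equals $x_ne^{-x_n-\sigma_n}$. That value is approached by $M=\lfloor\exp((1-k^{-1/4})nx_n/(2k))\rfloor$, which tends to infinity. If $M$ is bounded, then $x=o(x_n)$ and the ratio is at most $x/\max\{A/2,e^{\sigma_n-o(1)}\}=o(x_ne^{-x_n-\sigma_n})$. This proves \eqref{eq:closed}.

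\subsection{Proof of Theorem~\ref{thm:energy}}\label{sec:pf-energy}
The last statement of the theorem follows from the two bounds and Lemma~\ref{lem:basic}. Fix $0<\delta<1$.

\subsubsection{Converse}
We need two lemmas.

\begin{lemma}\label{lem:single}
If $k\to\infty$, then every sequence of codes with $\limsup P_e<1$ satisfies $E\ge E_1-o(E_1-h)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:single}.\end{IEEEproof}

For a density $q$ on $\mathbb R^n$, let $\jmath_q=\ln(\varphi(Z)/q(Y))$. The decoding regions are disjoint, so, as in~\cite{VH},
\begin{equation}\label{eq:VH}
\Pr\{\hat W=W,\ \imath(W)\ge\jmath_q+\tau\}\le e^{-\tau}\qquad\text{for all }\tau.
\end{equation}

\begin{lemma}\label{lem:density}
Consider any sequence of codes with energy $E$.
\begin{enumerate}
\item Suppose that $k=\Omega(1)$, $\kappa=\Theta(k)$, and $\tilde E\triangleq E/(1+2\kappa E/n)\to\infty$. Then there are densities $q$ with $\jmath_q\le C(\kappa)+(K-\kappa)\tilde E+O_P(k\tilde E^{1/2})$.
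\item If $k\to\infty$, then there are densities $q$ with $\jmath_q\le C(k)+o_P(n)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:density}.\end{IEEEproof}

Let $E-h=(1-\delta)(\sE(\epsilon'')-h)$. It suffices to show that $\liminf P_e\ge\epsilon''$ for all codes with this energy constraint. If $\sE(\epsilon'')=E_1$, then $P_e\to1$ by Lemma~\ref{lem:single}. So assume that $\sE(\epsilon'')=E_2(\epsilon'')$.

If $H=\omega(n)$, then Lemma~\ref{lem:basic} gives $C(k)=H_{\epsilon''}+\frac n2\ln(1-\delta)+o(n)$. By \eqref{eq:VH} and Part~2) of Lemma~\ref{lem:density}, $P_e\ge\Pr\{\imath(W)\ge H_{\epsilon''}\}-o(1)\ge\epsilon''-o(1)$.

If $H=O(n)$, let $\Delta_2=\bar E_2-h$. Lemma~\ref{lem:basic} gives $\bar E_2-E\sim\delta\Delta_2$ and $\sqrt E=o(\Delta_2)$. It also gives $EP=O(\Delta_2)$, since $P\le e^{2H/n}-1=O(H/n)$. Consequently,
\[
H-C(k)\ge k(\bar E_2-E)e^{-2H/n}=\Omega(k\Delta_2),\qquad \Bigl|h-\frac E{1+P}\Bigr|=O(\Delta_2).
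\]
We now use $\imath(W)\ge Kh\ge H-k+(K-k)h$ and Part~1) of Lemma~\ref{lem:density} with $\kappa=k$. This yields
\[
\imath(W)-\jmath_q\ge\Omega(k\Delta_2)-k-O(|K-k|\Delta_2)-O_P(k\sqrt E),
\]
which tends to infinity in probability. By \eqref{eq:VH}, $P_e\to1$.

\subsubsection{Achievability}
Define $E$ by $\Delta\triangleq E-h=(1+\delta)(\sE(\epsilon')-h)$, so that $E-\sE(\epsilon')\ge\delta\Delta/2$. We construct random codes with energy at most $E+(\delta+o(1))\Delta$ and average error probability at most $\epsilon'+o(1)$. Since $\delta$ is arbitrary, this proves the upper bound.

Let $\ba_0=0$, and let $\ba_m=\sqrt{M/(M-1)}\,(\mathbf e_m-\mathbf 1/M)\in\mathbb R^M$ for $m=1,\ldots,M$. These are the unit vertices of a regular simplex. The \emph{Gaussian ensemble} is
\[
X(w)=\Phi\,\bv(w),\qquad \bv(w)=\sqrt E\,(\ba_{w_1},\ldots,\ba_{w_\ell}),
\]
where $\Phi$ is an $n\times\ell M$ matrix with independent $\cN(0,1/n)$ entries. We use it only when
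\begin{equation}\label{eq:trunc}
k\le n^2\quad\text{and}\quad E\sqrt{b/n}=o(\Delta).
\end{equation}
A codeword with energy above $E(1+4\sqrt{b/n})=E+o(\Delta)$ is replaced by zero at the transmitter. By the chi-square tail bound, this changes the error probability by at most $ke^{-2b}\to0$. We therefore analyze the unmodified ensemble.

The decoder maximizes $p(w)e^{-\Gamma|w|}\varphi(Y-X(w))$, where $\Gamma\ge0$ is chosen below. For a \emph{competitor} $w\ne W$, let
\[
\Lambda(w)=e^{\|Z\|^2-\|Y-X(w)\|^2},\qquad L(w)=\frac{p(w)}{p(W)}e^{-\Gamma(|w|-K)}\Lambda(w).
\]
An error requires $L(w)\ge1$ for some competitor. We call a class of competitors \emph{harmless} if the probability that it contains such a $w$ vanishes. By Markov's inequality, this holds if a conditional expectation of $\sum L(w)$ over the class tends to zero in probability. Distances between message vectors are Hamming distances.

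\begin{lemma}\label{lem:local}
Consider the Gaussian ensemble, and assume \eqref{eq:trunc} and $t_0E^2/n=o(\Delta)$. Suppose that $\Gamma=c\Delta$ with a constant $0<c\le\delta^2/800$, or that $\Gamma=0$ and $h=o(E)$. Then the competitors within distance $t_0$ of $W$ are harmless.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:local}.\end{IEEEproof}

Let $\zeta=\|Z\|\sqrt{2/n}=1+O_P(n^{-1/2})$ and $\Xi=\frac n2(\zeta^2-1-\ln\zeta^2)=O_P(1)$. If $N\sim\cN(0,\nu I)$ with $\nu\ge0$, then $\Ex e^{-\|y-N\|^2}=(1+2\nu)^{-n/2}e^{-\|y\|^2/(1+2\nu)}$. Maximizing over $1+2\nu>0$ gives
\begin{equation}\label{eq:fresh}
e^{\|Z\|^2}\,\Ex_N e^{-\|y-N\|^2}\le e^{\Xi}\bigl(\|Z\|/\|y\|\bigr)^n .
\end{equation}

\underline{Case 1: $P=O(1)$.} Here $k=o(n)$ and $E=o(n)$, so \eqref{eq:trunc} follows from $\Delta\ge\frac12\sqrt{bE}$. By Lemma~\ref{lem:basic}, $H=O(n)$ and $E-\bar E_2\ge\delta\Delta/3$. Hence $C(k)\ge H+k\delta\Delta/(3+3P)$. We can therefore take $\Gamma=c\Delta$, with $c$ as in Lemma~\ref{lem:local}, such that $C(k)/k\ge h+3\Gamma$. Moreover, $\Delta\ge E-C(k)/k=\Omega(EP)$.

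The function $x\mapsto\ln(1+x)/x$ is decreasing and $\frac12$-Lipschitz. So $|C(K)/K-C(k)/k|\le EP|K/k-1|=o_P(\Delta)$, and with probability tending to one,
\begin{equation}\label{eq:Cs}
C(s)\ge s(h+2\Gamma),\qquad 0\le s\le K.
\end{equation}
Let $t_0=kb^{-1/4}$. Then $t_0E^2/n=o(EP)=o(\Delta)$, so Lemma~\ref{lem:local} applies.

For a competitor $w$ at distance greater than $t_0$, let $\cA$ be the set of active users with $w_i\ne W_i$, and let $s=|\cA|$. Condition on $W$, $Z$, and the transmitted codewords. Then $Y-X(w)=Z+U-N$, where $N$ is a centered isotropic Gaussian vector and $U=\sum_{i\in\cA}c_iX_i$. Here $c_i=1$ if $w_i=0$, and $c_i=M/(M-1)$ otherwise. There are at most $3^K$ such patterns.

Given $W$, each $U$ has law $\cN(0,(s'E/n)I)$ with $s\le s'\le4K$ and is independent of $Z$. Suppose that $\|Z\|^2\le n$ and $K\le2k$. By the Gaussian and chi-square tail bounds, except with probability $2e^{-2K}$,
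\[
2\langle Z,U\rangle\ge-8K\sqrt E,\qquad \|U\|^2\ge s'E\bigl(1-2\sqrt{2K/n}\bigr)\ge sE-O(k\sqrt E).
\]
We take a union bound over the patterns and use $kE=O(n)$ and $E\to\infty$. This shows that, simultaneously for all patterns,
\begin{equation}\label{eq:J}
n\ln\bigl(\|Z+U\|/\|Z\|\bigr)\ge C(s)-O_P(k\sqrt E).
\end{equation}

The competitors with a given pattern have total prior probability at most $e^{-(K-s)h}$. Also, $1/p(W)=e^{Kh+O_P(k)}$ by \eqref{eq:H}. Each of them has at least $t_0-s$ nonzero entries that differ from those of $W$, so $|w|-K\ge t_0-2s$. By \eqref{eq:fresh}--\eqref{eq:J}, the conditional expectation of $\sum L(w)$ over all competitors beyond distance $t_0$ is at most
\[
3^K\max_{s\le K}e^{s(h+2\Gamma)-C(s)-\Gamma t_0+O_P(k\sqrt E)}\le e^{-\Gamma t_0+O_P(k\sqrt E)}.
\]
Since $\Gamma t_0=\Omega(b^{1/4}k\sqrt E)$, these competitors are harmless too.

\underline{Case 2: $P\to\infty$.} By Lemma~\ref{lem:basic}, $kh\le n\ln P$ and $\Delta\sim E$. Take $\Gamma=0$ and $\eta=\delta/10$. If $k\le n^2$, then \eqref{eq:trunc} holds and we use the Gaussian ensemble. For larger $k$, we use an ensemble with bounded codewords.

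\begin{lemma}\label{lem:heavy}
In Case~2, the Gaussian ensemble has the following two properties. If $k>n^2$, then so does an ensemble whose codewords have energy at most $(1+2\eta)^2E$.
\begin{enumerate}
\item There is a constant $c>0$ such that, for all $y$ and all $w,w'$ at distance $t$,
\[
\Ex\, e^{-\|y+X(w)-X(w')\|^2/4}\le(1+ctP/k)^{-n/2}.
\]
\item Suppose that $H=\omega(n)$. There are events $\mathcal F$ with $\Pr(\mathcal F)\to1$ and sets $\cT(W)$ such that, whenever $|K-k|\le k^{0.9}$,
\[
\sum_{w\notin\cT(W)}p(w)\le e^{-\omega(n)},\qquad \max_{w\in\cT(W)}\Ex[\mathbf 1_{\mathcal F}\Lambda(w)\mid W]\le e^{2\eta n}P^{-n/2}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:heavy}.\end{IEEEproof}

Let $t_0=k/P^2$. If $k\le n^2$, then Lemma~\ref{lem:local} disposes of the distances $t\le t_0$. If $k>n^2$, then $\ln P\ge\sqrt k\ln2$, so $t_0<1$ and there are no such competitors.

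Next let $t_0<t\le k/1000$ and $x=t/k$. By the Cauchy--Schwarz inequality, $\sum_{m\ne m'}\sqrt{p(m)p(m')}\le M$. The sum of $\sqrt{p(w)p(w')}$ over all pairs at distance $t$ is therefore at most $\binom\ell tM^t\le e^{\nu_t}$, where
\[
\nu_t\triangleq t\bigl(h+\ln(e/x)\bigr)\le3nx\ln(e/x)\ln P\le\frac n4\ln(1+cxP).
\]
To check the last inequality for $P^{-2}\le x\le P^{-1/2}$, use $\ln(1+cxP)/x\ge\sqrt P\ln(1+c\sqrt P)$. For $P^{-1/2}\le x\le10^{-3}$, use $12x\ln(e/x)<\frac1{10}$ and $\ln(1+cxP)\ge\frac13\ln P$. By the Bhattacharyya bound and Part~1) of Lemma~\ref{lem:heavy}, distance $t$ contributes at most $e^{-\nu_t}\le(t/(ek))^t$ to the error probability. The sum of these terms vanishes.

It remains to treat $t>k/1000$. On the event $\|Z\|^2\le n$, Part~1) of Lemma~\ref{lem:heavy} gives
\begin{equation}\label{eq:crude}
\Ex[\Lambda(w)\mid W,Z]\le e^{O(n)}P^{-n/2}.
\end{equation}
If $H=O(n)$, then $1/p(W)=e^{O_P(n)}$, and \eqref{eq:crude} shows that these competitors are harmless. If $H=\omega(n)$, we give up the event $\imath(W)>H_{\epsilon'}$, whose probability is at most $\epsilon'$. On its complement, Lemma~\ref{lem:basic} gives $1/p(W)\le(P/(1+\delta))^{n/2}e^{o(n)}$. By \eqref{eq:crude}, the competitors outside $\cT(W)$ then contribute $e^{-\omega(n)}$ to the expectation of $\sum L(w)$. On $\mathcal F$, those in $\cT(W)$ contribute at most $\exp(2\eta n-\frac n2\ln(1+\delta)+o(n))$, which vanishes. Hence $P_e\le\epsilon'+o(1)$, and Theorem~\ref{thm:energy} is proved.

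\section{Bounded Average Number of Active Users}\label{sec:bounded}
Suppose now that $k_n\to\lambda\in(0,\infty)$ and that $\ell_n$ is constant or tends to infinity. Then $K$ converges in law to a binomial or Poisson variable $K_\infty$. Fix $\epsilon$ such that, for some integer $j\ge1$,
\[
\Pr\{K_\infty>j\}<\epsilon<\Pr\{K_\infty\ge j\}.
\]
This excludes only countably many values of $\epsilon$ below $\Pr\{K_\infty\ge1\}$. Let $G_1,G_2,\ldots$ be independent standard Gaussian variables, independent of $K_\infty$. For $\gamma\ge0$, define
\[
F(z,\gamma)=\Pr\Bigl\{\sum_{i\in\cA}(G_i+z)\ge\gamma|\cA|^2\ \text{ for all }\cA\subseteq\{1,\ldots,K_\infty\}\Bigr\}.
\]
This function is continuous and strictly increasing in $z$. Let $z_\epsilon(\gamma)$ solve $F(z,\gamma)=1-\epsilon$. Then $z_\epsilon$ is continuous and nondecreasing, and $z_\epsilon(\gamma)/\gamma\to j$ as $\gamma\to\infty$.

\begin{theorem}\label{thm:bounded}
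Under these assumptions, the following hold.
\begin{enumerate}
\item If $h\to\infty$ and $h=O(n^{2/3})$, then $E_n^*(M_n,\epsilon)=h+\sqrt{2h}\,z_\epsilon\bigl(h^{3/2}/(\sqrt2n)\bigr)+o(\sqrt h)$.
\item If $h=\omega(n^{2/3})$, then $E_n^*(M_n,\epsilon)-h\sim E^{(j)}-h$, where $E^{(j)}=\frac n{2j}(e^{2jh/n}-1)$.
\item If $\ell_n\to\infty$, $\ln\ell_n=o(n)$, and $z_\epsilon(0)>0$, then
\[
1-\dot R_n^*(\epsilon)\sim\min_{x>0}\Bigl\{\frac{\ln\ell_n}x+\sqrt{\frac2x}\,z_\epsilon\Bigl(\frac{x^{3/2}}{\sqrt2n}\Bigr)\Bigr\}.
\]
\end{enumerate}
\end{theorem}

The condition $z_\epsilon(0)>0$ holds for all small $\epsilon$. The gap in Part~3) has order $n^{-1/3}+\sqrt{\ln\ell_n/n}$, and its constant can depend on $\epsilon$. Letting $j\to\infty$ in Part~2) shows that $\dot C=0$ if $\ln\ell_n=\Omega(n)$. So when $k_n\ln\ell_n=\Theta(n)$, a positive capacity per unit-energy requires $k_n\to\infty$. We do not determine $\dot R^*_n(\epsilon)$ for bounded $\ell_n$, where codes with bounded $M$ also compete.

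\begin{IEEEproof}
For a set $\cA$ of $s$ active users, write $X_\cA=\sum_{i\in\cA}X_i$. Since $K=O_P(1)$, all $O_P$ terms below are uniform in $\cA$.

\emph{Achievability.} Draw all codewords independently from $\cN(0,(E/n)I)$, and replace those with energy above $E(1+n^{-2/5})$ by zero. In Parts~1) and~2), the changes in energy and in error probability are negligible. The decoder maximizes $e^{-(h+\Gamma)|w|}\varphi(Y-X(w))$ with $\Gamma=\ln\min\{n,E\}$. Condition on $W$, $Z$, and the transmitted codewords, and consider the competitors that disagree with exactly the active users in $\cA$. The weights of their new codewords sum to at most $(1+Me^{-h-\Gamma})^\ell\le\exp(ke^{-\Gamma})$. By \eqref{eq:fresh}, the expected sum of their score ratios is at most
\[
e^{s(h+\Gamma)-J_\cA+O_P(1)},\qquad J_\cA=n\ln\bigl(\|Z+X_\cA\|/\|Z\|\bigr).
\]
For $\cA=\emptyset$, there is at least one new codeword, and the bound improves to $(\exp(ke^{-\Gamma})-1)e^{\Xi}=o_P(1)$. We have $\|X_\cA\|^2=sE(1+O_P(n^{-1/2}))$ and $2\langle X_i,Z\rangle=\zeta\sqrt{2E}\,G_i$, with independent standard Gaussian $G_i$. Expanding the logarithm gives $J_\cA=C(s)+O_P(\sqrt{\min\{n,E\}})$. If $E=o(n)$, it gives more precisely
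\begin{equation}\label{eq:JA}
J_\cA=C(s)+\sqrt{2E}\sum_{i\in\cA}G_i+o_P(\sqrt E).
\end{equation}

\emph{Part 2).} Let $E-h=(1\pm\delta)(E^{(j)}-h)$ with $0<\delta<1$. By the mean value theorem,
\[
\pm\bigl(C(j)-jh\bigr)\ge\tfrac\delta2\,j(E^{(j)}-h)e^{-2jh/n}=\Omega\bigl(\min\{n,h^2/n\}\bigr)=\omega\bigl(\sqrt{\min\{n,E\}}\bigr).
\]
Recall that $C(s)/s$ is decreasing. With the upper sign, the above scheme succeeds on $\{K\le j\}$ up to a vanishing probability. With the lower sign, apply \eqref{eq:VH} and Part~1) of Lemma~\ref{lem:density} to each fixed integer $\kappa\ge j$. For every code, this gives $\Pr\{\hat W=W,K=\kappa\}\to0$. Part~2) follows.

\emph{Part 1).} Assume that $h^{3/2}/(\sqrt2n)\to\gamma$, and let $E=h+z\sqrt{2h}$ for a fixed $z$. Then $C(s)-sh=\sqrt{2E}\,(sz-\gamma s^2+o(1))$. By \eqref{eq:JA}, the above scheme succeeds with probability at least $F(z,\gamma)-o(1)$. It remains to show that no code does better.

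For a density $q$, let $\jmath_q(\cA)=\ln(\varphi(Z)/q(X_\cA+Z))$. For each $s$ and $\tau$,
\begin{equation}\label{eq:VH2}
\Pr\{\hat W=W,\ \jmath_q(\cA)\le sh-\tau\text{ for some set $\cA$ of $s$ active users}\}\le e^{k-\tau}.
\end{equation}
Indeed, let $w'$ be obtained from $w$ by setting the entries in $\cA$ to zero. Since $p(w)\le e^{-h|w|}$, the pair $(w,\cA)$ contributes at most $e^{-\tau-h|w'|}$ times the integral of $q(y-X(w'))$ over the decoding region of $w$. For fixed $w'$, these regions are disjoint. Finally, $\sum_{w'}e^{-h|w'|}=(1+\alpha)^\ell\le e^k$.

Let $\psi(y)=\ln(1+y)-y/(1+y)$, which satisfies $\frac12y^2/(1+y)^2\le\psi(y)\le y^2/(1+y)$ for $y\ge0$. Let $q$ be the density of $\cN(0,B/2)$ with $B=I+\Sigma$ and $\Sigma\succeq0$. The mean and variance of $Z^{\sf T}(I-B^{-1})Z$ give
\begin{equation}\label{eq:jq}
\jmath_q(\cA)=\tfrac12\tr\psi(\Sigma)+X_\cA^{\sf T}B^{-1}X_\cA+2X_\cA^{\sf T}B^{-1}Z+O_P\bigl(\sqrt{\tr\psi(\Sigma)}\bigr).
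\end{equation}
Let $\eta=E^{-1/3}$ and $R=\sum_i\Ex X_iX_i^{\sf T}$. Call a codeword $x$ \emph{good} if $x^{\sf T}(I+\eta R)^{-1}x\ge E-E^{3/4}$. Apply \eqref{eq:VH2} and \eqref{eq:jq} with $s=1$ and $\Sigma=\eta R$, for which $\tr\psi(\Sigma)=O(E^{2/3})$. It follows that correct decoding while some active user sends a codeword that is not good has vanishing probability. We may thus restrict attention to the event that all transmitted codewords are good.

Let $R'=\sum_i\Ex[X_iX_i^{\sf T}\mathbf 1\{X_i\text{ good}\}]\preceq R$. Good codewords satisfy $x^{\sf T}(I-(I+\eta R')^{-1})x\le E^{3/4}$. Hence
\[
\tr\psi(\eta R')\le\eta\tr\bigl[R'(I-(I+\eta R')^{-1})\bigr]\le\eta kE^{3/4}=o(\sqrt E).
\]
Now take $\Sigma=P_sI+\eta R'$ with $P_s=2sE/n=O(E^{-1/2})$. Since $\psi(P_s+y)\le\psi(P_s)+P_sy+\psi(y)$,
\[
\tfrac12\tr\psi(\Sigma)\le C(s)-\frac{sE}{1+P_s}+o(\sqrt E)=O(\sqrt E).
\]
Put $c_{ii'}=X_i^{\sf T}B^{-1}X_{i'}$ and $D_i=\|X_i\|^2/(1+P_s)-c_{ii}$. As in \eqref{eq:D} of Appendix~\ref{app:density}, $X_i^{\sf T}B^{-1}R'B^{-1}X_i\le D_i/\eta$. By independence, the sum of $c_{ii'}^2/D_i$ over the pairs $i\ne i'$ with good codewords therefore has mean at most $k/\eta$, where $0/0=0$. The inequality $a-D_i\le a^2/(4D_i)$ with $a=\sum_{i'\in\cA\setminus\{i\}}c_{ii'}$ gives
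\[
X_\cA^{\sf T}B^{-1}X_\cA\le\frac{sE}{1+P_s}+O_P(E^{1/3}).
\]
Since $D_i\le E$, we also have $c_{ii'}=O_P(E^{2/3})$ for $i\ne i'$. Good codewords satisfy $x^{\sf T}(I-B^{-1})x=O(E^{3/4})$. It follows that $\|X_i\|^2\sim E$, that $\langle X_i,X_{i'}\rangle=o_P(E)$, and that $X_i^{\sf T}(I-B^{-1})Z=o_P(\sqrt E)$. Thus
\[
\jmath_q(\cA)\le C(s)+\sum_{i\in\cA}2\langle X_i,Z\rangle+o_P(\sqrt E).
\]
Given $W$, the variables $2\langle X_i,Z\rangle/\sqrt{2E}$ are jointly Gaussian, and their covariance matrix tends to the identity. Applying \eqref{eq:VH2} for each $s$ with $\tau=\ln E$ gives $1-P_e\le F(z,\gamma)+o(1)$.

\emph{Part 3).} By Parts~1) and~2), $E_n^*-h\sim\sqrt{2h}\,z_\epsilon(h^{3/2}/(\sqrt2n))$ if $h=o(n)$, and $E_n^*-h=\Omega(h)$ if $h=\Omega(n)$. Also, $\ln(1/\alpha)\sim\ln\ell$. So \eqref{eq:ratio} vanishes if and only if $\ln\ell=o(h)$ and $h=o(n)$. The same is true of the expression in braces at $x=h$, and in this range the two are asymptotically equal. Rounding $M$ changes $h$ by $o(1)$, and the claim follows.
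\end{IEEEproof}

\appendices
\section{Proof of Lemma~\ref{lem:single}}\label{app:single}
Let $\epsilon_i$ be the least error probability in guessing $W_i$ from $X_i+Z$. We first show that
\begin{equation}\label{eq:product}
1-P_e\le\prod_{i=1}^\ell(1-\epsilon_i).
\end{equation}
The argument is a Gaussian interpolation of Slepian type. A comparison theorem for the unweighted form of the functional below, the Wills functional, was proved by Mourtada~\cite{Mourtada}.

For signals $x_a$ with priors $p_a>0$, the optimal success probability is $\Ex\max_ap_ae^{2\langle x_a,Z\rangle-\|x_a\|^2}$. By induction, it suffices to treat the sum of two independent families $(x_a,p_a)$ and $(x'_{a'},p'_{a'})$. Let $Z_1,Z_2$ be jointly Gaussian copies of $Z$ with $\Ex Z_1Z_2^{\sf T}=\rho I/2$, and put
\[
\theta_{aa'}=\ln(p_ap'_{a'})+2\langle x_a,Z_1\rangle+2\langle x'_{a'},Z_2\rangle-\|x_a\|^2-\|x'_{a'}\|^2-2\rho\langle x_a,x'_{a'}\rangle .
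\]
For $\beta>1$, let $f=(\sum e^{\beta\theta_{aa'}})^{1/\beta}$ and $\pi_{aa'}=e^{\beta\theta_{aa'}}/f^\beta$. Gaussian integration by parts gives
\[
\frac{d}{d\rho}\Ex f=\Ex\bigl[\partial_\rho f+\tfrac12\nabla_{Z_1}\!\cdot\nabla_{Z_2}f\bigr]=2(\beta-1)\Ex[f\chi],\qquad \chi=\Ex_\pi\langle x,x'\rangle-\langle\Ex_\pi x,\Ex_\pi x'\rangle .
\]
Let $\bar\pi$ be the product of the marginals of $\pi$. The only term of $\ln\pi_{aa'}$ that depends on both indices is $-2\beta\rho\langle x_a,x'_{a'}\rangle$. Hence $0\le D(\pi\|\bar\pi)+D(\bar\pi\|\pi)=-2\beta\rho\chi$, and $\Ex f$ is nonincreasing on $0\le\rho\le1$. As $\beta\to\infty$, its value at $\rho=1$ tends to the optimal joint success probability, and its value at $\rho=0$ tends to the product of the two individual ones. This proves \eqref{eq:product}.

By \eqref{eq:product} and the hypothesis, some user has $\epsilon_i\le c/\ell$ for a constant $c\ge1$. Let $\cD_m$ be its single-user decoding regions, and let $\mathsf P_m$ be the law of $x_i(m)+Z$. Then
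\begin{equation}\label{eq:su}
\frac1M\sum_{m\ge1}\mathsf P_m(\cD_m^c)\le\frac ck,\qquad\sum_{m\ge1}\mathsf P_0(\cD_m)\le\frac c{\bar k}.
\end{equation}
Let $Q$ be the Gaussian tail function. By the Neyman--Pearson lemma, a test between $x+Z$ and $Z$ with error probabilities at most $e_1,e_2<1$ requires
\begin{equation}\label{eq:NP}
\sqrt2\,\|x\|\ge Q^{-1}(e_1)+Q^{-1}(e_2).
\end{equation}
Recall that $Q^{-1}(c/x)=\sqrt{2\ln x}-o(1)$ as $x\to\infty$.

By \eqref{eq:su}, some $m$ has $\mathsf P_m(\cD_m^c)\le3c/k$ and $\mathsf P_0(\cD_m)\le3c/(\bar kM)$. If $\bar kM\to\infty$, then \eqref{eq:NP} gives $\sqrt E\ge\sqrt{E_{\rm A}}-o(1)$. If $\bar kM$ is bounded, then $E_{\rm A}\le E_{\rm B}+o(b)$. If $M>k$, then $E_{\rm B}\le E_{\rm A}$. By Part~1) of Lemma~\ref{lem:basic}, errors of order $o(\sqrt{E_1}+b)$ are $o(E_1-h)$. Since $E_{\rm B}\le4b$, it thus remains to show that $E\ge(1-o(1))E_{\rm B}$ when $M\le k$.

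Among $r+1$ vectors of energy at most $E$, two have squared distance at most $2E(r+1)/r$. For any decoder, one of these two has error probability at least $Q(\sqrt{E(r+1)/r})$. If $M$ is bounded, we take $r=M-1$ and obtain $Q(\sqrt{EM/(M-1)})\le cM/k$, which proves the claim.

If $M\to\infty$, we follow the straight-line argument of Shannon \emph{et al.}~\cite{SGB}. Suppose that the energy constraint is $E=2(1-\delta)\ln(kM)$ for some $0<\delta<1$. Write $E=E'+E''$ with $E'=4(1-\delta)\ln M$ and $E''=2(1-\delta)\ln(k/M)$. The output $x+Z$ can be simulated from two independent observations
\[
Y'=\sqrt{E'/E}\,x+Z',\qquad Y''=\sqrt{E''/E}\,x+Z''.
\]
Fix $r$ with $(1-\delta)(r+1)/r<1$. Then $e_0\triangleq Q(\sqrt{E''(r+1)/r})=\Omega(M/k)$. Retain at least $M/2$ messages whose error probabilities are at most $2c/k$. For each $y'$, list the retained messages whose conditional error probability given $Y'=y'$ is below $e_0$. By the preceding paragraph, the list has at most $r$ entries. By Markov's inequality, a transmitted retained message is missing from the list with probability at most $2c/(ke_0)=O(1/M)$. When $Y'$ is pure noise, some retained message is listed with probability at most $2r/M$. Now \eqref{eq:NP} gives $E'\ge(4-o(1))\ln M$, a contradiction.

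\section{Proof of Lemma~\ref{lem:density}}\label{app:density}
For Part~2), set $\kappa=k$ and define $\tilde E$ as in Part~1). Let $P'=2\kappa E/n$, and note that $\kappa\tilde E\le n/2$. We take $q$ to be the density of $\cN(m,B/2)$ with $B=(1+P')I+\eta R$, where $m$, $\eta>0$, and $R\succeq0$ are chosen below. Reference densities adapted to the covariance of the code are also used in~\cite{Tan1,Tan2}. Let $S=X(W)-m$ and $T=S^{\sf T}B^{-1}S$. Then
\begin{align}
\jmath_q&\le\tfrac12\ln\det B+T+2S^{\sf T}B^{-1}Z-\frac{P'}{1+P'}\|Z\|^2\notag\\
&=C(\kappa)+\tfrac12\ln\det\Bigl(I+\frac{\eta R}{1+P'}\Bigr)+T-\kappa\tilde E+O_P\bigl(\sqrt T+\sqrt{\kappa\tilde E}\bigr).\label{eq:jgen}
\end{align}

For Part~1), let $m=0$, $\eta=\tilde E^{-1/2}$, and $R=\mu\mu^{\sf T}+\sum_i\Ex X_iX_i^{\sf T}$ with $\mu=\Ex X(W)$. The logarithm of the determinant in \eqref{eq:jgen} is at most $\ln(1+\eta k^2\tilde E)+\eta k\tilde E=O(k\tilde E^{1/2})$. Since $B$ and $R$ commute,
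\begin{equation}\label{eq:D}
D\triangleq\frac I{1+P'}-B^{-1}=\frac{\eta RB^{-1}}{1+P'}\succeq\eta B^{-1}RB^{-1}.
\end{equation}
Let $X_{-i}=X(W)-X_i$, $D_i=X_i^{\sf T}DX_i$, and $c_i=X_i^{\sf T}B^{-1}X_{-i}$. Then $T\le K\tilde E+\sum_i(c_i-D_i)^+$, and the summands of inactive users are zero. With $\mu_i=\Ex X_i$,
\[
\Ex X_{-i}X_{-i}^{\sf T}\preceq\sum_{i'\ne i}\Ex X_{i'}X_{i'}^{\sf T}+2\mu\mu^{\sf T}+2\mu_i\mu_i^{\sf T}\preceq2R .
\]
By independence and \eqref{eq:D}, $\Ex[c_i^2\mid W_i]\le2D_i/\eta$. If $D_i=0$, then $c_i=0$ almost surely, and otherwise $(c_i-D_i)^+\le c_i^2/(4D_i)$. Hence $\sum_i(c_i-D_i)^+$ has mean at most $k/(2\eta)$. Thus $T\le K\tilde E+O_P(k\tilde E^{1/2})$, and Part~1) follows from \eqref{eq:jgen}.

For Part~2), let $m=\mu$, let $R$ be the covariance matrix of $X(W)$, and let $\eta=n^{-1/4}$. The logarithm of the determinant in \eqref{eq:jgen} is at most $\eta k\tilde E=o(n)$, and $\Ex T\le k\tilde E$. The vectors $S_i=X_i-\mu_i$ are independent and centered, with $\|S_i\|^2\le4E$. Therefore
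\[
\Var T\le\sum_i\Ex(S_i^{\sf T}B^{-1}S_i)^2+2\tr\bigl[(B^{-1}R)^2\bigr]\le4k\tilde E^2+\frac{2n}{\eta^2}\le\frac{n^2}k+2n^{3/2}.
\]
So $T\le k\tilde E+o_P(n)$, and Part~2) follows.

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}
Let $G=\sqrt{n/2}\,\Phi^{\sf T}Z/\|Z\|$. This vector has law $\cN(0,I/2)$ and is independent of $(W,Z)$. Given $Z$, it is independent of the projection of $\Phi$ onto $Z^\perp$. For a competitor within distance $t_0$, put $d=\bv(w)-\bv(W)$, so that $\|d\|^2\le4t_0E$. Then $\ln\Lambda(w)=2\zeta\langle G,d\rangle-\|\Phi d\|^2$. Keeping only the part of $\Phi d$ in $Z^\perp$, we obtain
\[
\Ex[\Lambda(w)\mid W,Z,G]\le e^{2\zeta\langle G,d\rangle}\bigl(1+2\|d\|^2/n\bigr)^{-(n-1)/2}\le e^{2\zeta\langle G,d\rangle-(1-\beta)\|d\|^2},
\]
where $\beta=(1+4t_0E)/n$. The last expression factorizes over the users.

Let $N_{i,m}$ be the inner product of $\ba_m$ with the $i$-th block of $G$. Since $\ln(\ell M)=h+b\le2E$, we have $\max|N_{i,m}|=O_P(\sqrt E)$. By the hypotheses, $|\zeta-1|E=o_P(\Delta)$ and $\beta E=o(\Delta)$. So there is a deterministic $\tau=o(\Delta)$ such that, with probability tending to one, replacing $(\zeta,\beta)$ by $(1,0)$ changes each factor by a ratio of at most $e^\tau$. The conditional expectation of $\sum L(w)$ is then at most $\prod_i(1+\xi_i)-1$, where
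\[
\xi_i=e^\tau\sum_{m\ne W_i}\frac{\tilde p(m)}{\tilde p(W_i)}\exp\Bigl(2\sqrt E\,(N_{i,m}-N_{i,W_i})-E\|\ba_m-\ba_{W_i}\|^2\Bigr),
\]
with $\tilde p(0)=p(0)$ and $\tilde p(m)=e^{-\Gamma}p(m)$ for $m\ne0$. It suffices to show that $\sum_i\Ex\min\{1,\xi_i\}\to0$. We split $\xi_i$ into three parts. We use that $\Ex e^{\rho(2\sqrt EN-E)}=e^{-\rho(1-\rho)E}$ for $N\sim\cN(0,1/2)$.

\emph{False alarms ($W_i=0$) and misses ($m=0$).} Let $E'=E-\delta\Delta/4$, so that $E'\ge E_1+\delta\Delta/4$, and let
\[
\rho=\tfrac12\bigl(1+\sqrt{g/E'}-\sqrt{b/E'}\bigr).
\]
Since $E'\ge E_{\rm A}$, we have $\rho\ge\sqrt{g/E'}$ and $1-\rho\ge\sqrt{b/E'}$. It follows that $\rho b+(1-\rho)g\le\rho(1-\rho)E'$ and $(1-\rho)\Delta\ge b/2$. Moreover, $\rho\ge\delta/100$. Indeed, if $b\le E/8$, then $\rho\ge1/4$. Otherwise $\Delta\ge E/6$, and $\rho\ge\frac14(1-b/E')\ge\delta\Delta/(16E)$.

We bound $\min\{1,x\}$ by $x^\rho$ for each false-alarm term and by $x^{1-\rho}$ for the miss term. Both sums over the users produce the factor $k^\rho((\ell-k)M)^{1-\rho}\le e^{\rho b+(1-\rho)g}$. The two contributions are therefore at most
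\[
\exp\bigl(-\rho[(1-\rho)\delta\Delta/4+\Gamma-\tau]\bigr)\quad\text{and}\quad\exp\bigl(-(1-\rho)[\rho\delta\Delta/4-\Gamma-\tau]\bigr).
\]
The second is $e^{-\Omega(b)}$, since $\Gamma\le\delta^2\Delta/800$. The first vanishes if $\Gamma=c\Delta$. It also vanishes if $\Gamma=0$ and $h=o(E)$, because then $g\le h+b$ gives $\rho\le1/2+o(1)$.

\emph{Substitutions ($W_i\ne0$ and $m\ne0$).} Let $E_M=EM/(M-1)$. The exponent in $\xi_i$ equals $2\sqrt{E_M}\,(G_{i,m}-G_{i,W_i})-2E_M$, where the $G_{i,m}$ are the independent entries of $G$. For $0<\rho\le1$, Gallager's bound $\min\{1,\sum x_m\}\le(\sum x_m^{1/(1+\rho)})^\rho$ and Jensen's inequality~\cite{Gallager} show that the contribution is at most
\[
\exp\Bigl(b+\rho\ln M-\frac\rho{1+\rho}(E_M-\tau)\Bigr).
\]
Choose $\rho=\min\{1,\sqrt{b/\ln M}\}\ge\sqrt{b/E}$. Then $(b+\rho\ln M)(1+\rho)/\rho$ equals $2\ln(kM)$ if $M\le k$, and $(\sqrt b+\sqrt{\ln M})^2$ otherwise. In both cases it is at most $E_1M/(M-1)$. The contribution is thus at most $\exp(-\frac\rho2(\delta\Delta/2-\tau))=e^{-\Omega(b)}$, which vanishes.

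\section{Proof of Lemma~\ref{lem:heavy}}\label{app:heavy}
\emph{Gaussian ensemble.} The difference $X(w)-X(w')$ is a centered isotropic Gaussian vector with variance at least $tE/n$ per coordinate. This gives Part~1) with $c=1/4$.

For Part~2), let $r(w)=\langle\bv(w),\bv(W)\rangle/(KE)$ and $\cT(W)=\{w:r(w)\le\eta\}$. When $w$ is drawn from $p$, $Kr(w)$ is a sum of $K$ independent centered terms in $[-1,1]$. Each term is positive only if $w_i=W_i$, which has probability $e^{-h}$. By Hoeffding's inequality and the union bound,
\[
\sum_{w\notin\cT(W)}p(w)\le\min\{e^{-\eta^2K/2},\,2^Ke^{-\eta Kh}\}=e^{-\Omega(kh)}=e^{-\omega(n)}.
\]
Given $W$, $Z$, and $X(W)$, the vector $X(w)-r(w)X(W)$ is centered isotropic Gaussian. On an event $\mathcal F$ of probability tending to one, $\Xi\le\sqrt n$ and $\|X(W)\|=(1+o(1))\sqrt P\,\|Z\|$. On this event, $\|Y-r(w)X(W)\|\ge(1-\eta-o(1))\sqrt P\,\|Z\|$ for all $w\in\cT(W)$. Part~2) now follows from \eqref{eq:fresh} and $-\ln(1-\eta)<2\eta$.

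\emph{Bounded ensemble ($k>n^2$).} Identify the first $2n_1$ coordinates with $\mathbb C^{n_1}$, where $n_1=\lfloor n/2\rfloor$. For $m\ne0$, let
\[
x_i(m)=\sqrt{2E/n}\,\Bigl[\bigl(e^{\mathrm i(\Theta_{ij}+2\pi m/M)}\bigr)_{j\le n_1}+\eta V_i(m)\Bigr].
\]
The phases $\Theta_{ij}$ are uniform on $[0,2\pi)$, the vectors $V_i(m)$ are uniform on $[-1,1]^n$, and all are independent. If $n$ is odd, the first vector is padded with a zero. The energy is at most $(1+2\eta)^2E$.

We use the local limit theorem~\cite[Sec.~XV.5]{Feller}: the density of the standardized sum of $t$ independent, identically distributed uniform variables converges uniformly to the Gaussian density. In particular, these densities are bounded uniformly in $t$. The difference $X(w)-X(w')$ contains at least $t$ independent vectors $\pm V_i(m)$. Conditioned on everything else, each real coordinate thus contributes a factor $O((tP/k)^{-1/2})$ to the expectation in Part~1). Since $P/k\to\infty$, Part~1) follows.

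For Part~2), let $\cT(W)$ consist of the vectors $w$ that satisfy
\[
\bigl||w|-k\bigr|\le k^{0.9},\qquad\Bigl|\sum_{i:\,W_i\ne0,\,w_i\ne0}e^{2\pi\mathrm i(W_i-w_i)/M}\Bigr|\le k^{0.9},\qquad\bigl|\{i:w_i\notin\{0,W_i\}\}\bigr|\ge k/4.
\]
Under $p$, the middle sum has mean zero and the last count has mean at least $k/2$. By the Chernoff and Hoeffding bounds, the complement of $\cT(W)$ has prior probability $e^{-\Omega(k^{0.8})}=e^{-\omega(n)}$.

Consider any sequence of pairs $(W,w)$ with $|K-k|\le k^{0.9}$ and $w\in\cT(W)$. The complex coordinates are independent and identically distributed. Let $\nu=1+2\eta^2/3$. By the central limit theorem, $(Y_j,X_j(w))/\sqrt P$ converges along subsequences to a circularly symmetric Gaussian pair $(G,G')$ with variances $\nu$. Its correlation coefficient $r$ comes only from the shared vectors $V_i(W_i)$, so $0\le r\le\eta^2$.

Define $f(y)=\min\{(1-2\eta^2)|y|^2/\nu,\,c'\}$, with $c'$ so large that $\Ex f(G)\ge1-3\eta^2$. The variable $X_j(w)/\sqrt P$ contains a sum of $\lceil k/4\rceil$ uniform terms that is independent of $Y_j$ and of the remaining terms. We first average over this sum, using the local limit theorem and the fact that $(P/\pi)e^{-P|y|^2}$ is an approximate identity. What remains is a bounded continuous function of the other terms, to which the central limit theorem applies. The limit is $\pi$ times the conditional density of $G'$ given $G$, evaluated at $G$ and weighted by $e^{f(G)}$. That is,
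\[
P\,\Ex\,e^{-|Y_j-X_j(w)|^2+f(Y_j/\sqrt P)}\to\frac1{\nu(1-r^2)}\,\Ex\exp\Bigl(f(G)-\frac{1-r}{1+r}\frac{|G|^2}\nu\Bigr)\le1 .
\]
As the sequence of pairs was arbitrary, the left-hand side is at most $1+o(1)$ uniformly.

Let $\mathcal F$ be the event that $\|Z\|^2\le n/2+n^{2/3}$ and $\sum_{j\le n_1}f(Y_j/\sqrt P)\ge(1-4\eta^2)n_1$. By the law of large numbers, $\Pr(\mathcal F)\to1$. If $n$ is odd, the last coordinate contributes a factor $O(P^{-1/2})$, as in Part~1). Multiplying over the coordinates gives
\[
\Ex[\mathbf 1_{\mathcal F}\Lambda(w)\mid W]\le e^{n/2-(1-4\eta^2)n_1+o(n)}P^{-n/2}\le e^{2\eta n}P^{-n/2},
\]
which proves Part~2).

\end{document}
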